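\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Nodd}{N_{\mathrm{odd}}}
\newcommand{\Neven}{N_{\mathrm{even}}}

\begin{document}
\title[Parity of the partition function in intervals]
 {Even and Odd Values of the Partition Function \\ in Intervals of Bounded Ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P83, 05A17, 11F33, 11F30, 11B13.}

\keywords{Partition function; parity; Hecke operators; auxiliary polynomials; sums of primes}

\begin{abstract}
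Wang recently proved that the partition function $p(n)$ takes each parity for $\gg X^{3/4}/(\log X\log\log X)$ integers $n\leq X$, and then raised this bound to $X^{4/5}/\log X$. These estimates say nothing about the integers between $X^{4/5}$ and $X$. We show that essentially the same number of values occurs at every scale. For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for all large $X$, each parity occurs at least $X^{4/5-\varepsilon}$ times in the interval $(X,C_\varepsilon X]$. In the interval $(X/\log X,X]$ each parity occurs $\gg X^{4/5}/(\log X)^{14/5}$ times. Both results hold in every arithmetic progression.
\end{abstract}

\maketitle

\section{Introduction}
Let $p(n)$ be the number of ways of writing $n$ as an unordered sum of positive integers, with $p(0)=1$. Thus
\begin{align*}
 \sum_{n\geq 0}p(n)q^n=\prod_{n \geq 1}\frac{1}{1-q^n}=1+q+2q^2+3q^3+5q^4+7q^5+\cdots.
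\end{align*}
Modulo any integer prime to $6$, this function vanishes on entire arithmetic progressions \cite{Ahlgren-Ono}. Its behavior modulo $2$ is quite different. As Subbarao \cite{Subbarao} conjectured, and as Ono \cite{Ono1996} and Radu \cite{Radu} proved, both parities occur infinitely often in every progression.

Let $\Nodd(X)$ and $\Neven(X)$ count the integers $0\leq n\leq X$ with $p(n)$ odd and even, respectively. Parkin and Shanks \cite{PS} conjectured that
\begin{equation}\label{eq-conjecture}
 \Nodd(X)\sim \Neven(X)\sim X/2 \quad (X\to\infty).
\end{equation}
Kolberg \cite{Kolberg} showed that both counts are unbounded, and Mirsky \cite{Mirsky} that both are $\gg\log\log X$. After the work of Nicolas, Ruzsa and S\'ark\"ozy \cite{NRS}, the known lower bounds stayed close to $\sqrt X$ for a long time. The best of these were $\Neven(X)\gg\sqrt X\log\log X$, due to Bella\"iche and Nicolas \cite{BN}, and $\Nodd(X)\gg\sqrt X$, due to Zheng \cite[Appendix]{OS}, who improved a bound of Bella\"iche, Green and Soundararajan \cite{BGS}. Ahlgren \cite{Ahlgren} obtained bounds of similar size in arithmetic progressions.

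The exponent $1/2$ was first passed by Wang \cite{Wang1}, who used Hecke operators of weight zero to prove that
\begin{equation}\label{eq-Wang1}
 \min\{\Nodd(X),\Neven(X)\}\gg \frac{X^{3/4}}{\log X\log\log X}.
\end{equation}
In a second paper \cite{Wang2}, he introduced a norm argument in a cyclic extension of function fields and obtained
\begin{equation}\label{eq-Wang2}
 \min\{\Nodd(X),\Neven(X)\}\gg \frac{X^{4/5}}{\log X},
\end{equation}
together with the same bound in each residue class modulo a power of two. In another direction, Ono \cite{Ono2026} has constructed explicit infinite sequences of indices at which $p(n)$ has a prescribed parity.

Conjecture \eqref{eq-conjecture} also predicts where the values of each parity lie: they should fill half of every interval $(X/R,X]$ with $R>1$ fixed. The bounds \eqref{eq-Wang1} and \eqref{eq-Wang2} give no information about such intervals. Indeed, \eqref{eq-Wang2} is consistent with $p(n)$ having constant parity on the whole range $X^{4/5}<n\leq X$. Its proof has the same limitation, since it detects only the first nonzero coefficient of each of certain series, and all the indices it produces could be $O(X^{4/5})$. Our main result localizes these bounds.

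\begin{theorem}\label{thm-main}
There is an absolute constant $C$ such that, for all sufficiently large $X$ and uniformly for $C\leq R\leq\log X$,
\begin{equation}\label{eq-main}
\begin{split}
 &\min\{\Nodd(X)-\Nodd(X/R),\ \Neven(X)-\Neven(X/R)\}\\
 &\qquad\gg \frac{X^{4/5-C/R}}{R^{9/5}\log X}.
\end{split}
\end{equation}
\end{theorem}

Taking $R=2C/\varepsilon$, we find at least $X^{4/5-\varepsilon}$ values of each parity in every interval $(X,C_\varepsilon X]$ with $X$ large, where $C_\varepsilon=O(1/\varepsilon)$. In particular, the bound \eqref{eq-Wang1} is exceeded by a power of $X$ even if we count only those $n$ that lie within an absolute constant factor of $X$. Taking $R=\log X$, we find $\gg X^{4/5}/(\log X)^{14/5}$ values of each parity in $(X/\log X,X]$.

Theorem~\ref{thm-main} is the case $t=1$ of the following result.

\begin{theorem}\label{thm-AP}
For every integer $t\geq1$ there is a constant $C_t$ with the following property. Let $a\in\mathbb Z$ and $r\in\{0,1\}$. For all sufficiently large $X$ and uniformly for $C_t\leq R\leq\log X$,
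\begin{equation}\label{eq-AP}
 \#\Big\{\frac XR<n\leq X:\ n\equiv a \!\!\!\pmod t,\ p(n)\equiv r\!\!\!\pmod 2\Big\}
 \gg_t \frac{X^{4/5-C_t/R}}{R^{9/5}\log X}.
\end{equation}
\end{theorem}

The improvement lies in the location of the values. We do not raise the exponent $4/5$ in \eqref{eq-Wang2}, and we do not reach the dyadic intervals $(X/2,X]$; see Remark~\ref{rem-limit}.

Let us describe the proof when $t=1$. Let $B$ be a power of two of size about $X^{1/5}$. As in \cite{Wang2}, primes $\ell\asymp B^3$ give series whose coefficients record the parities of $p((\ell s+1)/24)$. We split each series according to the class of $s$ modulo $B$, and we use Wang's theorem that the pieces are Galois conjugates. Suppose that one parity is rare in $(X/R,X]$. Then, to high precision, most pieces agree with polynomials of comparatively small degree. These polynomials come from the indices $n\leq X/R$, about which we know nothing, and they prevent the pieces from vanishing to high order.

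The new step is to eliminate these unknown polynomials. We construct a form $\Psi$ of degree about $R$, in the series attached to a few primes, that vanishes on the polynomials in all residue classes at once. The value of $\Psi$ at the actual pieces then has more zeros than a nonzero function can have. Auxiliary constructions of this type are familiar from transcendence theory and from Stepanov's method \cite{Stepanov}, and as usual the main point is to prove that the resulting function is not zero. We ensure this by using only monomials with distinct pole orders. These orders are sums of our primes. An argument going back to Schnirelmann \cite{Schnirelmann}, combined with random sampling, shows that a very small set of primes already has enough distinct sums.

Section~\ref{sec-pre} recalls the two results of Wang that we need and deduces an inequality for polynomials in the pieces. In Section~\ref{sec-parity} we select the primes, construct $\Psi$, and prove Theorem~\ref{thm-AP}.

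%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec-pre}
Let $\F$ be an algebraic closure of $\F_2$. We work in the field
\[
 \Omega:=\bigcup_{e\text{ odd}}\F((q^{1/e})),
\]
and series with integer coefficients are always reduced modulo $2$. We write $[q^s]f$ for the coefficient of $q^s$ in $f$, and $\ord f$ for the least exponent occurring in a nonzero series $f$.

Let $B$ be a power of two. A rational number with odd denominator has a well-defined residue modulo $B$. For $f\in\Omega$ and a class $b$ modulo $B$, we put
\[
 \cP_bf:=\sum_{s\equiv b \ (\mathrm{mod}\ B)}([q^s]f)\,q^s.
\]
All exponents of a $B$-th power are $0$ modulo $B$. Hence
\begin{equation}\label{eq-linear}
 \cP_b(y^Bf)=y^B\,\cP_bf \quad (y,f\in\Omega).
\end{equation}

Let
\[
 M=M(q):=\sum_{n\geq0}p(n)q^{24n-1}=q^{-1}\prod_{n\geq1}(1-q^{24n})^{-1},\qquad K:=\F(M).
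\]
For a prime $\ell>3$, define
\begin{equation}\label{eq-F}
 F_\ell(q):=M(q^\ell)+\sum_{\substack{s>0\\ 24\mid \ell s+1}}p\Big(\frac{\ell s+1}{24}\Big)q^s .
\end{equation}
Every exponent of $F_\ell$ is congruent to $-\ell$ modulo $24$, and the only one that is not positive is $-\ell$.

\begin{lemma}\label{lem-Hecke}
\textup{(Wang \cite[Lemma 2.3]{Wang1}.)} For every prime $\ell>3$ we have $F_\ell\in\F_2[M]$.
\end{lemma}

\begin{lemma}\label{lem-Wang}
\textup{(Wang \cite[Lemmas 2.4 and 2.5]{Wang2}.)} Let $B\geq16$ be a power of two and let $H=B^2/8-B$. There is a cyclic extension $L/K$ of degree $B/8$, contained in $\F((q))$, and a generator $\sigma$ of its Galois group with the following property. For every $f\in\F[M]$ and every $b$ modulo $B$, the series $M^H\cP_bf$ lies in $L$ and is integral over $\F[M]$, and
\[
 \sigma(\cP_bf)=\cP_{9b}f .
\]
\end{lemma}
In \cite{Wang2} this is stated with $\F_2$ in place of $\F$. The version above follows by extension of scalars, because $\F$ and $\F_2((q))$ are linearly disjoint over $\F_2$.

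From now on we fix the modulus $t=2^ut_0$, where $t_0$ is odd. \emph{All constants, including implied constants and thresholds for being sufficiently large, may depend on $t$ but on nothing else.} Let $\mathcal Z\subset\F$ consist of one cube root of each $t_0$-th root of unity, so that $|\mathcal Z|=t_0$, and put
\[
 K_t:=K\big(M(\zeta q):\zeta\in\mathcal Z\big).
\]
This field serves only to detect congruences modulo $t_0$. For Theorem~\ref{thm-main} we may take $\mathcal Z=\{1\}$. In that case $K_t=K$ and the next lemma is trivial.

\begin{lemma}\label{lem-conj}
The extension $K_t/K$ is finite and separable, and each $M(\zeta q)$ with $\zeta\in\mathcal Z$ is integral over $\F[M]$. Every $K$-embedding $\tau$ of $K_t$ into an algebraic closure of $\Omega$ takes values in $\Omega$ and satisfies
\begin{equation}\label{eq-tau}
 \tau\big(M(\zeta q)\big)=M\big(\xi(\tau,\zeta)\, q^{\lambda(\tau,\zeta)}\big) \quad (\zeta\in\mathcal Z),
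\end{equation}
where $\xi(\tau,\zeta)\in\F^\times$ and $\lambda(\tau,\zeta)\in(0,t_0^2]$ is a quotient of odd integers. Moreover, there is such an embedding $\tau_0$ for which $\lambda(\tau_0,\zeta)=t_0^2$ holds for exactly one $\zeta\in\mathcal Z$.
\end{lemma}
\begin{proof}
Modulo $2$, Klein's invariant is $j(q)=q^{-1}\prod_{n\geq1}(1-q^n)^{-24}$, so $M^3=j(q^3)$. For odd $N$, let $\Phi_N(x,y)$ be the modular polynomial of level $N$, reduced modulo $2$. It is monic in $x$. By its classical factorization (see \cite[\S11]{Cox}), the roots of $\Phi_N(x,j(q))$ are the series
\begin{equation}\label{eq-roots}
 j\big(\xi_w^v\,q^{N/w^2}\big),\qquad w\mid N,\quad 0\leq v<w,\quad \gcd(N/w,v,w)=1,
\end{equation}
where $\xi_w\in\F$ is a primitive $w$-th root of unity. They are distinct because their leading terms are distinct. By a theorem of Igusa \cite{Igusa}, the polynomial $\Phi_N(x,y)$ is irreducible over $\F(y)$. This is the geometric irreducibility of $X_0(N)$ in characteristic prime to $N$; see also \cite{DR}.

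Let $\zeta\in\mathcal Z$, and let $e\mid t_0$ be the order of $\zeta^3$. Taking $N=e^2$ and $w=e$ in \eqref{eq-roots}, we see that $M(\zeta q)$ is a root of the monic polynomial $\Phi_{e^2}(x^3,M^3)$. The three cube roots of a series $j(\xi q^{3\lambda})$ are the series $M(\xi'q^\lambda)$ with $\xi'^3=\xi$. Hence the roots of this polynomial are distinct, and they have the form $M(\xi' q^{\lambda})$ with $\lambda=e^2/w^2\leq t_0^2$. This proves everything except the last assertion.

If $\lambda(\tau,\zeta)=t_0^2$, then $e=t_0$ and $w=1$, so $\tau(M(\zeta q)^3)=j(q^{3t_0^2})$. The series $M(\zeta q)^3$ with $\zeta\in\mathcal Z$ are distinct, so for a given $\tau$ this happens for at most one $\zeta$. Now choose $\zeta\in\mathcal Z$ such that $\zeta^3$ has order $t_0$. By Igusa's theorem there is an $\F(M^3)$-embedding $\tau_1$ of $K_t$ that sends $M(\zeta q)^3$ to $j(q^{3t_0^2})$. Its image lies in $\Omega$, since the polynomials above have coefficients in $\F(M^3)$. We have $\tau_1(M)=\omega M$ with $\omega^3=1$. As $\F^\times$ is divisible, there is a homomorphism $\chi:\mathbb Q\to\F^\times$ with $\chi(1)=\omega$. The automorphism $\sum c_sq^s\mapsto\sum\chi(s)c_sq^s$ of $\Omega$ preserves orders and sends $M$ to $\omega^{-1}M$. Composing it with $\tau_1$ gives $\tau_0$.
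\end{proof}

Let $d=[K_t:K]$, let $d_2$ be the largest power of two dividing $d$, and put
\[
 m:=2^{u+3}d_2 .
\]
When $t=1$ and $\Psi$ is linear, the inequality in the next lemma is essentially \cite[Lemma 2.2]{Wang2}. We follow the norm argument given there.

\begin{lemma}\label{lem-norm}
There is a constant $A_0\geq1$ such that the following holds. For each power of two $B\geq 2m$ there is a set $\mathcal G$ of pairs $(\tau,g)$, where $\tau$ is a $K$-embedding of $K_t$ and $g$ is a class modulo $B$ with $g\equiv1\pmod 8$, having these two properties.

\textup{(1)} Every $\tau$ occurs in some pair, and $(\id,g)\in\mathcal G$ whenever $g\equiv1\pmod m$.

\textup{(2)} Let $f_1,\dots,f_k\in K_t$ be integral over $\F[M]$, let $\Psi\in\F[x_1,\dots,x_k]$ be homogeneous of degree $D\geq1$, and write
\begin{equation}\label{eq-Psi}
 \Psi_{\tau,b}:=\Psi\big(\cP_b(\tau f_1),\dots,\cP_b(\tau f_k)\big).
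\end{equation}
Fix $b$ modulo $B$. If $\Psi_{\tau,gb}\neq0$ for one pair $(\tau,g)\in\mathcal G$, then this is true for every pair, and
\begin{equation}\label{eq-norm}
 \sum_{(\tau,g)\in\mathcal G}\ord \Psi_{\tau,gb}\leq A_0DB^3 .
\end{equation}
\end{lemma}
\begin{proof}
Let $L$, $\sigma$ and $H$ be as in Lemma~\ref{lem-Wang}. The map $\sigma^i\mapsto 9^i$ identifies $\mathrm{Gal}(L/K)$ with the group of classes $g\equiv1\pmod8$ modulo $B$. A $K$-embedding $\iota$ of the separable extension $K_tL$ is determined by its restrictions to $K_t$ and $L$, that is, by a pair $(\tau,g)$. Let $\mathcal G$ be the set of pairs that arise in this way. Every $\tau$ extends to $K_tL$. The classes $g$ with $(\id,g)\in\mathcal G$ form the group $\mathrm{Gal}(L/L\cap K_t)$. Its index in $\mathrm{Gal}(L/K)$ is a power of two dividing $d$, so it contains all $g\equiv1\pmod{8d_2}$. This proves (1).

Fix a basis $y_1,\dots,y_d$ of $K_t/K$ consisting of elements integral over $\F[M]$, and let $\delta\in\F[M]\setminus\{0\}$ be its discriminant. In characteristic $2$ the discriminant of $y_1^B,\dots,y_d^B$ is $\delta^B$, so these elements also form a basis. If $f\in K_t$ is integral over $\F[M]$, it follows (see \cite[Ch.~I, Lemma 2.9]{Neukirch}) that
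\begin{equation}\label{eq-basis}
 \delta^Bf=\sum_{i=1}^d y_i^Bh_i,\qquad h_i\in\F[M].
\end{equation}
By \eqref{eq-linear} we obtain
\begin{equation}\label{eq-basis-section}
 \delta^B\,\cP_bf=\sum_{i=1}^d y_i^B\,\cP_bh_i .
\end{equation}
Put $E=\delta^BM^H$. This is a polynomial in $M$ of degree $O(B^2)$. By \eqref{eq-basis-section} and Lemma~\ref{lem-Wang}, the series $E\,\cP_bf$ lies in $K_tL$ and is integral over $\F[M]$. If $\iota$ corresponds to $(\tau,g)$, then \eqref{eq-basis-section}, \eqref{eq-linear} and \eqref{eq-basis} give
\[
 \delta^B\iota(\cP_bf)=\sum_{i=1}^d(\tau y_i)^B\,\cP_{gb}h_i=\delta^B\,\cP_{gb}(\tau f).
\]
Consequently $E^D\Psi_{\id,b}$ is an integral element of $K_tL$, and its images under the $K$-embeddings are the series $E^D\Psi_{\tau,gb}$ with $(\tau,g)\in\mathcal G$. If one of them is nonzero, then all are, and their product is a nonzero element of $\F[M]$. Since $\ord M=-1$, this product has order at most $0$. Thus the left side of \eqref{eq-norm} is at most $|\mathcal G|\,D\deg_ME$, and $|\mathcal G|\leq dB/8$.
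\end{proof}

Finally, we need the standard upper bound sieve for prime pairs. Here $\phi$ is Euler's function.

\begin{lemma}\label{lem-sieve}
\textup{(Cf.~\cite[Theorem 5.7]{HR}.)} Let $y\geq2$, let $Q,v\leq y$ be positive integers with $6\mid Q$, and let $0<c<Q$ be prime to $Q$. The number of integers $0\leq x\leq y$ for which $Qx+c$ and $Q(x+v)+c$ are both prime is
\[
 \ll\Big(\frac{Q}{\phi(Q)}\Big)^2\frac{v}{\phi(v)}\,\frac{y}{(\log y)^2},
\]
with an absolute implied constant.
\end{lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Parity of the partition function in intervals}\label{sec-parity}
Throughout this section $B$ is a sufficiently large power of two, $J$ is an integer, and
\begin{equation}\label{eq-range}
 2\leq J\leq\sqrt B,\qquad Q:=3t_0B .
\end{equation}
In particular, $24t\mid Q$. For a finite set $\mathcal S$ of integers, let $\Sigma_D(\mathcal S)$ be the set of all sums of $D$ elements of $\mathcal S$, with repetitions allowed.

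\subsection{Small sets of primes with many sums}
\begin{prop}\label{prop-sums}
There is a constant $\kappa\in(0,1)$ with the following property. Let $\mathcal Q$ be a set of primes in $(B^3,2B^3]$, all in one residue class modulo $Q$, with $|\mathcal Q|\geq B^2/(50t\log B)$. Then there is a subset $\mathcal S\subseteq\mathcal Q$ such that
\[
 |\mathcal S|\leq 3JB^{2/J}\quad\text{and}\quad|\Sigma_{2J}(\mathcal S)|\geq\kappa JB^2 .
\]
\end{prop}
\begin{proof}
Let $\rho(v)$ be the number of pairs $(\ell,\ell')\in\mathcal Q^2$ with $\ell-\ell'=Qv$. Then $\rho(0)=|\mathcal Q|$, $\rho(-v)=\rho(v)$, and $\rho(v)=0$ for $v>B^2$. Since $Q/\phi(Q)\ll1$, Lemma~\ref{lem-sieve} with $y=B^2$ gives
\[
 \rho(v)\ll\frac{v}{\phi(v)}\,\frac{B^2}{(\log B)^2}\qquad(1\leq v\leq B^2).
\]
Using the classical estimate $\sum_{v\leq y}(v/\phi(v))^2\ll y$, we get
\[
 \frac1{|\mathcal Q|^4}\sum_v\rho(v)^2\ll\frac1{|\mathcal Q|^2}+\frac{B^6}{|\mathcal Q|^4(\log B)^4}\ll\frac1{B^2}.
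\]
Let $z_1,\dots,z_4$ be independent, uniformly distributed elements of $\mathcal Q$. By the Cauchy--Schwarz inequality, the left side above bounds the probability that $z_1-z_2+z_3-z_4$ takes any given value. Put $h=\max\mathcal Q-\min\mathcal Q$. This random variable lies in $[-2h,2h]$, and that interval contains at most five integers from each class modulo $h$. Hence there is a constant $A_1>0$ such that
\begin{equation}\label{eq-four}
 \Pr\big(z_1-z_2+z_3-z_4\equiv w \!\!\!\pmod h\big)\leq A_1B^{-2}\quad\text{for all }w\in\mathbb Z .
\end{equation}

Let $N=\lceil B^{2/J}\rceil$. Choose elements $z_{j,i}\in\mathcal Q$, for $1\leq j\leq J$ and $1\leq i\leq N$, independently and uniformly. For $\mathbf i=(i_1,\dots,i_J)\in\{1,\dots,N\}^J$, put
\[
 S(\mathbf i)=z_{1,i_1}+\cdots+z_{J,i_J}.
\]
Fix $\mathbf i$, and consider the probability that $S(\mathbf i')\equiv S(\mathbf i)\pmod h$. If $\mathbf i'$ differs from $\mathbf i$ in at least two places, we select two such places and condition on the variables belonging to the other places. By \eqref{eq-four}, the probability is at most $A_1B^{-2}$. If $\mathbf i'$ differs from $\mathbf i$ in exactly one place, the probability is at most $2/|\mathcal Q|$, because a class modulo $h$ contains at most two elements of $\mathcal Q$. There are at most $JN\leq2B^{3/2}\leq|\mathcal Q|/2$ tuples $\mathbf i'$ of the second kind. Since $N^J\geq B^2$, the expected number of ordered pairs $(\mathbf i,\mathbf i')$ with $S(\mathbf i)\equiv S(\mathbf i')\pmod h$ is at most
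\[
 N^J\big(2+A_1N^JB^{-2}\big)\leq(A_1+2)N^{2J}B^{-2}.
\]
Fix a choice of the $z_{j,i}$ for which the number of such pairs obeys this bound, and let $\kappa=1/(A_1+2)$. By the Cauchy--Schwarz inequality, the numbers $S(\mathbf i)$ meet at least $\kappa B^2$ classes modulo $h$.

Let $\mathcal S$ consist of the $z_{j,i}$ together with $\min\mathcal Q$ and $\max\mathcal Q$. Then $|\mathcal S|\leq JN+2\leq3JB^{2/J}$. Select one number $S(\mathbf i)$ from each class modulo $h$ that is met. For the selected numbers and for $0\leq e\leq J$, the sums
\[
 S(\mathbf i)+(J-e)\min\mathcal Q+e\max\mathcal Q=S(\mathbf i)+J\min\mathcal Q+eh
\]
are distinct elements of $\Sigma_{2J}(\mathcal S)$. There are at least $(J+1)\kappa B^2$ of them.
\end{proof}

\subsection{Sets of primes leading to values of both parities}
Fix $a\in\mathbb Z$ and put $\alpha=24a-1$. Let $\tau_0$ be as in Lemma~\ref{lem-conj} and $\mathcal G$ as in Lemma~\ref{lem-norm}, and choose $g_0$ with $(\tau_0,g_0)\in\mathcal G$. Since $-g_0\alpha\equiv1\pmod8$, this number is a square modulo $2^{u+3}$. Hence there is a reduced class $c_0$ modulo $24t=3t_0\cdot2^{u+3}$ such that
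\begin{equation}\label{eq-c0}
 c_0\equiv1\pmod{3t_0},\qquad t_0^2c_0^2\equiv-g_0\alpha\pmod{2^{u+3}}.
\end{equation}
Let
\[
 \mathcal L:=\{\ell\in(B^3,2B^3]:\ \ell\text{ prime},\ \ell\equiv c_0\!\!\!\pmod{24t}\}.
\]
With $A:=8m(A_0+2dt_0^3)$, we set
\[
 S_0:=\kappa B^2,\qquad S_1:=AJB^2 .
\]
By \eqref{eq-range} we have $S_1<B^3$. For $\ell\in\mathcal L$ and $r\in\{0,1\}$, let $\nu_r(\ell)$ be the number of integers $s$ such that
\begin{equation}\label{eq-nu}
 S_0<s\leq S_1,\qquad \ell s\equiv\alpha\!\!\!\pmod{24t},\qquad p\Big(\frac{\ell s+1}{24}\Big)\equiv r\!\!\!\pmod2 .
\end{equation}
The essential feature of the next result is the condition $s>S_0$.

\begin{prop}\label{prop-aux}
Let $\ell_0<\ell_1<\cdots<\ell_k$ be primes in $\mathcal L$ that are congruent modulo $Q$, and suppose that $|\Sigma_{2J}(\{\ell_1,\dots,\ell_k\})|\geq\kappa JB^2$. Then
\begin{equation}\label{eq-aux}
 \sum_{i=0}^k\nu_r(\ell_i)\geq\frac{B}{2m}\qquad(r=0,1).
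\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: the series.} For $1\leq i\leq k$, define
\[
 f_i:=\sum_{\zeta\in\mathcal Z}\zeta^{-\alpha}\big(F_{\ell_i}(\zeta q)+F_{\ell_0}(\zeta q)\big).
\]
By Lemmas~\ref{lem-Hecke} and \ref{lem-conj}, these series lie in $K_t$ and are integral over $\F[M]$. Every exponent $s$ of $F_{\ell_i}+F_{\ell_0}$ satisfies $s\equiv-1\equiv\alpha\pmod3$. For such $s$, the sum $\sum_{\zeta\in\mathcal Z}\zeta^{s-\alpha}$ equals $1$ in $\F$ if $s\equiv\alpha\pmod{3t_0}$, and $0$ otherwise. Thus
\begin{equation}\label{eq-fi}
 f_i=\sum_{s\equiv\alpha\ (\mathrm{mod}\ 3t_0)}\big([q^s](F_{\ell_i}+F_{\ell_0})\big)q^s .
\end{equation}

Let $\tau$ be a $K$-embedding of $K_t$. Since $F_\ell$ is a polynomial in $M$, it follows from \eqref{eq-tau} that $\tau$ sends $F_\ell(\zeta q)$ to $F_\ell(\xi(\tau,\zeta)q^{\lambda(\tau,\zeta)})$. Hence the exponents of $\tau f_i$ that are not positive are among the numbers
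\begin{equation}\label{eq-poles}
 -\lambda(\tau,\zeta)\ell_i,\qquad-\lambda(\tau,\zeta)\ell_0\qquad(\zeta\in\mathcal Z).
\end{equation}
For $\tau=\tau_0$, the least of these is $-t_0^2\ell_i$. It occurs only once in the list, so it cannot cancel. Define an odd class $b_0$ modulo $B$ by
\[
 g_0b_0\equiv-t_0^2\ell_0\pmod B .
\]
Since $\ell_i\equiv\ell_0\pmod B$, we obtain
\begin{equation}\label{eq-order}
 \ord\cP_{g_0b_0}(\tau_0f_i)=-t_0^2\ell_i\qquad(1\leq i\leq k).
\end{equation}
Moreover, \eqref{eq-c0} gives
\begin{equation}\label{eq-b0}
 \ell_ib_0\equiv\alpha\pmod{2^{u+3}}\qquad(0\leq i\leq k).
\end{equation}

\emph{Step 2: the auxiliary polynomial.} Let $\mathcal B$ be the set of classes $b$ modulo $B$ with $b\equiv b_0\pmod m$ and $b\not\equiv-\ell_0\pmod B$. Then $B/m-1\leq|\mathcal B|\leq B/8$. For $b\in\mathcal B$, the series $\cP_bf_i$ has only positive integer exponents, by \eqref{eq-fi}. Let $T_{i,b}$ be the polynomial formed by its terms of exponent at most $S_0$.

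Put $D=2J$. For each $\beta\in\Sigma_D(\{\ell_1,\dots,\ell_k\})$, choose one monomial $x_1^{e_1}\cdots x_k^{e_k}$ with
\[
 e_1+\cdots+e_k=D,\qquad e_1\ell_1+\cdots+e_k\ell_k=\beta .
\]
Let $V$ be the span over $\F$ of the chosen monomials. By hypothesis, $\dim V\geq\kappa JB^2$. For $\Psi\in V$ and $b\in\mathcal B$, every exponent of $\Psi(T_{1,b},\dots,T_{k,b})$ lies in $[1,DS_0]$ and is congruent to $Db$ modulo $B$. Therefore the conditions
\begin{equation}\label{eq-vanish}
 \Psi(T_{1,b},\dots,T_{k,b})=0\qquad(b\in\mathcal B)
\end{equation}
amount to at most
\[
 \frac B8\Big(\frac{DS_0}B+1\Big)=\frac{\kappa JB^2}4+\frac B8<\dim V
\]
homogeneous linear equations. We fix a nonzero $\Psi\in V$ satisfying \eqref{eq-vanish} and use the notation \eqref{eq-Psi}.

By \eqref{eq-order}, the monomial chosen for $\beta$, evaluated at the series $\cP_{g_0b_0}(\tau_0f_i)$, has order exactly $-t_0^2\beta$. These orders are distinct, so $\Psi_{\tau_0,g_0b_0}\neq0$. By Lemma~\ref{lem-norm}, all the series $\Psi_{\tau,gb_0}$ with $(\tau,g)\in\mathcal G$ are nonzero, and
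\begin{equation}\label{eq-upper}
 \sum_{(\tau,g)\in\mathcal G}\ord\Psi_{\tau,gb_0}\leq A_0DB^3 .
\end{equation}

\emph{Step 3: counting zeros.} By \eqref{eq-poles}, a summand in \eqref{eq-upper} can be negative only if $gb_0\equiv-\lambda(\tau,\zeta)\ell_0\pmod B$ for some $\zeta\in\mathcal Z$. As $b_0$ is odd, the class $g$ is then determined by $\tau$ and $\zeta$. So there are at most $dt_0$ negative summands, and each is at least $-2t_0^2DB^3$.

Let $\mathcal B_0$ be the set of $b\in\mathcal B$ such that none of the series $\cP_bf_1,\dots,\cP_bf_k$ has an exponent in $(S_0,S_1]$. If $b\in\mathcal B_0$, then all exponents of $\cP_bf_i-T_{i,b}$ exceed $S_1$, and \eqref{eq-vanish} gives
\[
 \ord\Psi_{\id,b}>S_1 .
\]
Each $b\in\mathcal B$ equals $gb_0$ for some $g\equiv1\pmod m$. By Lemma~\ref{lem-norm}(1), the order of $\Psi_{\id,b}$ is therefore one of the summands in \eqref{eq-upper}. It follows that
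\[
 |\mathcal B_0|\,S_1\leq(A_0+2dt_0^3)DB^3=\frac{B}{4m}\,S_1 .
\]
Thus $|\mathcal B\setminus\mathcal B_0|\geq B/m-1-B/(4m)\geq B/(2m)$.

For each $b\in\mathcal B\setminus\mathcal B_0$, there are an index $i\geq1$ and an integer $s\in(S_0,S_1]$ with $s\equiv b\pmod B$ and $[q^s]f_i\neq0$. By \eqref{eq-c0}, \eqref{eq-fi} and \eqref{eq-b0}, we have $\ell_is\equiv\ell_0s\equiv\alpha\pmod{24t}$. Since $0<s<\ell_0$, neither $M(q^{\ell_0})$ nor $M(q^{\ell_i})$ contributes to the coefficient of $q^s$. Hence \eqref{eq-F} and \eqref{eq-fi} give
\[
 p\Big(\frac{\ell_is+1}{24}\Big)+p\Big(\frac{\ell_0s+1}{24}\Big)\equiv1\pmod2 .
\]
For either value of $r$, the integer $s$ is therefore counted by $\nu_r(\ell_i)$ or by $\nu_r(\ell_0)$. Different classes $b$ give different integers $s$, and \eqref{eq-aux} follows.
\end{proof}

\subsection{Lower bounds in intervals}
\begin{proof}[Proof of Theorems~\ref{thm-main} and \ref{thm-AP}]
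Put $C_t=3072A/\kappa$. Let $X$ be large and let $C_t\leq R\leq\log X$. Set $J=\lfloor2R/C_t\rfloor$, so that $J\geq2$ and $R/C_t\leq J\leq R$. Let $B$ be the largest power of two with $2AJB^5\leq X$. Then
\begin{equation}\label{eq-B}
 \frac{X}{64AJ}<B^5\leq\frac X{2AJ}.
\end{equation}
Since $J\leq\log X$, the number $B$ is large and \eqref{eq-range} holds, uniformly in $R$.

Fix $a\in\mathbb Z$ and $r\in\{0,1\}$. Call a prime $\ell\in\mathcal L$ \emph{poor} if
\[
 \nu_r(\ell)<\frac{B^{1-2/J}}{8mJ}.
\]
We claim that each class modulo $Q$ contains fewer than $1+B^2/(50t\log B)$ poor primes. Otherwise, let $\ell_0$ be the least poor prime in a class where this fails, and apply Proposition~\ref{prop-sums} to the other poor primes in that class. We obtain poor primes $\ell_1<\cdots<\ell_k$ that satisfy the hypothesis of Proposition~\ref{prop-aux}, with $k+1\leq4JB^{2/J}$. Then
\[
 \sum_{i=0}^k\nu_r(\ell_i)<4JB^{2/J}\cdot\frac{B^{1-2/J}}{8mJ}=\frac B{2m},
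\]
which contradicts \eqref{eq-aux}. This proves the claim.

The set $\mathcal L$ meets at most $Q/(24t)\leq B$ classes modulo $Q$, so there are at most $B+B^3/(50t\log B)$ poor primes. On the other hand, $\phi(24t)\leq8t$, and the prime number theorem for progressions modulo $24t$ gives
\[
 |\mathcal L|=(1+o(1))\frac{B^3}{3\phi(24t)\log B}\geq\frac{B^3}{25t\log B}.
\]
Hence $\gg B^3/\log B$ primes in $\mathcal L$ are not poor. Using \eqref{eq-B} and the inequality $B^{2/J}\leq X^{1/J}\leq X^{C_t/R}$, we deduce that
\begin{equation}\label{eq-total}
 \sum_{\ell\in\mathcal L}\nu_r(\ell)\gg\frac{B^{4-2/J}}{J\log B}\gg\frac{X^{4/5-C_t/R}}{R^{9/5}\log X}.
\end{equation}

To each pair $(\ell,s)$ counted in \eqref{eq-total} we attach $n=(\ell s+1)/24$. By \eqref{eq-nu}, we have $n\equiv a\pmod t$ and $p(n)\equiv r\pmod2$. Since $s\leq S_1<\ell$, the prime $\ell$ is the largest prime factor of $24n-1$. Thus distinct pairs give distinct integers $n$. Finally, \eqref{eq-B} shows that
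\[
 n\leq\ell s\leq2AJB^5\leq X\qquad\text{and}\qquad n>\frac{\kappa B^5}{24}>\frac{\kappa X}{1536AJ}\geq\frac XR .
\]
This proves \eqref{eq-AP}. Taking $t=1$ gives \eqref{eq-main}.
\end{proof}

\begin{rem}\label{rem-limit}
The natural local form of \eqref{eq-Wang2} would be a lower bound $X^{4/5-o(1)}$ for each parity in $(X/2,X]$. The argument above does not give this, because two requirements pull against each other. A form of degree $D$ multiplies the length of the unknown polynomials $T_{i,b}$ by $D$, which forces $R\gg D$. On the other hand, $k$ primes have at most $k^D$ sums of $D$ terms, which forces $k\gg B^{2/D}$, and the values found in Proposition~\ref{prop-aux} have to be shared among all these primes. This is the source of the factor $X^{-C/R}$ in \eqref{eq-main}.
\end{rem}

\end{document}
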